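\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Critical Concentration and Order Parameter of\\ Bond-Diluted Spin-Gapped Heisenberg Antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random bond dilution in the square-lattice $S=1/2$ Heisenberg antiferromagnet of bond-alternating chains is studied rigorously, for any alternation ratio $\alpha<1$ and small inter-chain coupling $J'$. Strong, weak and inter-chain bonds are removed with probabilities $x_1,x_2,x_3\le x$. For $x\le c/\ln(1/J')$ we prove that the ground-state staggered magnetization is at most $C\ln(1/J')\,x_1x_2x_3^2$. If one class of bonds is undiluted, the critical concentration is therefore positive. Correlations then decay exponentially, and for every $x_1>0$ in this range the system is in a gapless quantum Griffiths phase. If all classes are diluted, the order parameter is $O(x^4)$. This exponent is attained, at all small $x$, under an arbitrarily weak periodic modulation of the removal probability. When only strong bonds are diluted, order is also excluded for $x\ge C/\ln(1/J')$, so an infinitesimal inter-chain coupling cannot order the chains.
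\end{abstract}

\section{Introduction}

Impurities can turn a spin-gapped magnet into an antiferromagnet, as is seen in doped CuGeO$_3$~\cite{regnault}. A standard model for this effect is an array of Heisenberg chains with alternating couplings $1$ and $\alpha$, joined by an inter-chain coupling $J'$. A vacancy releases one effective spin from a singlet. Simulations indicate that such spins develop antiferromagnetic (AF) long-range order (LRO) at any vacancy concentration~\cite{site}.

Removing a strong bond releases two spins, which can recombine through an interaction of order $J'^2$. Yasuda, Todo and Takayama~\cite{YTT} concluded from quantum Monte Carlo data at $\alpha=0.5$ that bond dilution consequently has a positive critical concentration $x_{\rm c}$. They described it by the criterion
\begin{equation}\label{crit}
{\cal J}_0\exp\bigl[-(\xi^x\xi^yx_{\rm c})^{-1/2}\bigr]\simeq J'^2,
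\end{equation}
where $\xi^{x},\xi^y$ are the correlation lengths of the pure system. With the perturbative estimate $\xi^y\sim1/\ln(1/J')$, this extrapolates to $x_{\rm c}\sim1/\ln(1/J')$. They left open whether the disordered state contains a quantum Griffiths (QG) phase, that is, a gapless phase with short-range correlations. They also asked whether the QG state of decoupled chains~\cite{hyman} orders under an infinitesimal $J'$.

Numerical evidence for QG phases exists for inhomogeneously diluted square lattices~\cite{YRH} and for diluted ladders~\cite{trinh}. Inter-chain mean-field theory predicts order at arbitrarily small $J'$ whenever the chain susceptibility diverges~\cite{JY}. The closest rigorous results known to us concern percolation and transverse-field Ising models with columnar disorder~\cite{CK,CKP,klein}. They require a positive field at every site. Here the strong bond plays the part of the field, so dilution violates this hypothesis.

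In this paper we prove the following for every $\alpha<1$ and small $J'$. Let $x_1,x_2,x_3\le x$ be the concentrations of removed strong, weak and inter-chain bonds. Up to the scale $x\sim1/\ln(1/J')$ suggested by eq.~(\ref{crit}), the staggered magnetization obeys
\[
M_{\rm s}\le C\ln(1/J')\,x_1x_2x_3^2 .
\]
This establishes $x_{\rm c}>0$ when any one class is undiluted, and gives $M_{\rm s}=O(x^4)$ for the uniform dilution of ref.~\cite{YTT}. A positive $x_{\rm c}$ is not a general property of bond dilution: for nearly uniform dilution we find $x_{\rm c}=0$ and $M_{\rm s}\asymp x^4$. We also prove that the QG phase extends down to $x_1=0^+$ when $x_2x_3=0$. Finally, for strong-bond dilution we show that LRO is possible only if $x_1$ is of order $1/\ln(1/J')$.

Section~2 introduces the model and the method. In \S3 we show that effective spins recombine unless the removed bonds cut off a region with a sublattice imbalance. The results on LRO are proved in \S4, and the QG phase is treated in \S5. Section~6 contains the conclusions and the remaining problems.

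\section{Model and Analytical Method}

On the $L\times L$ torus with $L$ even, let
\begin{equation}
{\cal H}=\sum_{e=uv}\eta_eJ_e\,{\bf S}_u\cdot{\bf S}_v,\qquad S=1/2 .
\end{equation}
There are three classes of bonds. The strong bonds $(2i,j)(2i+1,j)$ have $J_e=1$, the weak bonds $(2i+1,j)(2i+2,j)$ have $J_e=\alpha$, and the inter-chain bonds $(i,j)(i,j+1)$ have $J_e=J'$. The variables $\eta_e\in\{0,1\}$ are independent. A bond of class $k=1,2,3$ is removed ($\eta_e=0$) with probability at most $x_k$. The dilution is \emph{homogeneous} if this probability equals $x_k$. Put
\[
x=\max_kx_k,\qquad X=x_1x_2x_3^2,\qquad \ell=\lceil\ln(1/J')\rceil .
\]
Unless stated otherwise, $0<\alpha<1$ and $0<J'\le J_0$, with $J_0=J_0(\alpha)\le\alpha$ sufficiently small. Positive constants $c,C$ depend only on $\alpha$ and may change from line to line.

We write $\Prob,\E$ for the dilution law and $\langle\cdot\rangle$ for the limit $\beta\to\infty$ of the Gibbs state at fixed $L$. A site $u=(i,j)$ is even or odd according to $\sigma_u=(-1)^{i+j}$. The quantities studied are
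\begin{gather*}
G(u,v)=\sigma_u\sigma_v\langle S^z_uS^z_v\rangle,\qquad
M_{\rm s}^2=\limsup_{L\to\infty}\frac3{L^4}\sum_{u,v}\E\,G(u,v),\\
A(\tau)=\frac1{L^2}\sum_u\E\langle S^z_u(\tau)S^z_u(0)\rangle ,
\end{gather*}
where $\tau$ is imaginary time.

\paragraph{Loops and clusters.}
We use the loop representation~\cite{AN,ueltschi}. On each present bond, place \emph{bars} in periodic time $[0,\beta)$ by a Poisson process of intensity $J_e/2$. A loop runs along the time axis of a site. At a bar it crosses to the other site and reverses direction. If $\mu$ is the Poisson law weighted by $2^{\#\text{loops}}$, then
\begin{equation}\label{rep}
\sigma_u\sigma_v\langle S^z_v(\tau)S^z_u(0)\rangle_\beta
=\tfrac14\,\mu\bigl((u,0)\text{ and }(v,\tau)\text{ lie on one loop}\bigr).
\end{equation}
On a bipartite graph a new bar splits one loop or merges two. Its conditional intensity is therefore $J_e$ if its ends lie on one loop, and $J_e/4$ otherwise. In particular, for one bond and a time interval of length $t$, conditionally on all other bars,
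\begin{equation}\label{fe}
\mu(\text{no bar})\ge e^{-J_et},\qquad
\mu(\text{at least one bar})\ge1-e^{-J_et/4}.
\end{equation}

Choose a set of disjoint bonds, called \emph{dimers}. They are the strong bonds unless we say otherwise. Bars on dimers are \emph{cuts}, and all other bars are \emph{bridges}. Give each dimer a single time line, sever it at the cuts, and join the lines by the bridges. The resulting components are \emph{clusters}. Each loop stays in one cluster. Configurations are ordered so that adding bridges or deleting cuts is an increase.

Let $N$ be a set of dimers, with the bonds between them, times a time interval. Freeze all bars outside $N$. Let $\partial N$ contain the top and bottom of $N$ and all points where frozen bars are attached. Let $\pi$ be the Poisson law with intensity $J_e/4$ for cuts and $J_e$ for bridges. Let $\phi_N$ be $\pi$ weighted by $4^k$, where $k$ counts the clusters in $N$ that avoid $\partial N$. This is the wired random-cluster measure of the four-state quantum Potts model. For a single chain the loop and Potts models are equivalent~\cite{AN}. In general the equivalence survives as an inequality.

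\begin{lemma}\label{dom}
Conditionally on the frozen bars and on any decreasing event, $\mu$ is stochastically dominated in $N$ by $\phi_N$. It is also dominated by $\pi$, and for this $N$ may be any set of bonds times an interval.
\end{lemma}

\begin{proof}
Under $\phi_N$ a bridge has conditional intensity $J_e$ if it leaves $k$ unchanged, and $J_e/4$ otherwise. Two points on one loop lie in one cluster or are both joined to $\partial N$. So the bridge intensity of $\mu$ is at most that of $\phi_N$.

Under $\phi_N$ a cut has intensity $J_e$ if it raises $k$, and $J_e/4$ otherwise. In the first case, one side of the new cut lies in a cluster that meets neither $\partial N$ nor the other side. A loop entering that side from one site of the dimer can return only at the other site. The two sites thus lie on one loop. So the cut intensity of $\mu$ is at least that of $\phi_N$.

For $\phi_N$ the bridge intensity is increasing and the cut intensity is decreasing. Consider the reversible dynamics in which bars are born at their conditional intensities and die at rate one. By the above, the dynamics for $\mu$ and $\phi_N$ can be coupled so that the first stays below the second (Holley's argument; see~\cite{GK}). Conditioning $\mu$ on a decreasing event suppresses only upward moves, so the coupling remains ordered. Start both from a sample of the conditioned measure and let the second converge to $\phi_N$. The proof for $\pi$ is the same.
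\end{proof}

\paragraph{The non-diluted chain.}
We need one result on the pure system, due to Duminil-Copin, Li and Manolescu~\cite[\S1.3]{DLM}. It concerns the random-cluster model on $\Z\times\mathbb R$ with weight $q\ge1$. If the ratio of bridge to cut intensity is less than $q$, the free and wired infinite-volume measures coincide and the two-point connectivity decays exponentially. For our chain $q=4$ and the ratio is $4\alpha<4$.

\begin{lemma}\label{chain}
Let $N$ be a $3\ell\times3\ell$ rectangle in one non-diluted chain, wired on all four sides. Its central $\ell\times\ell$ square is joined to $\partial N$ with $\phi_N$-probability at most $Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
The argument is familiar from planar lattice models~\cite{alex,CIV}. Let $\Lambda_m=[-m,m]^2$ and let $\phi$ be the infinite-volume measure. The FKG inequality lets us move endpoints to integer times at bounded cost. The quoted result then gives $\phi(\Lambda_m\leftrightarrow\partial\Lambda_{2m})\le Ce^{-cm}$ and $\theta_m:=\phi_{\Lambda_m}(0\leftrightarrow\partial\Lambda_m)\to0$.

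Under $\phi_{\Lambda_{4m}}$, reveal the set joined to $\partial\Lambda_{4m}$ outside $\Lambda_{2m}$. Reveal also its $\nu$ contacts with $\Lambda_{2m}$, through time lines or bridges. By comparison of boundary conditions, the mean of $\nu$ is at most $Cm\theta_m$. The unrevealed part has free boundary conditions, except that the contacts are wired. Unwiring them changes probabilities by a factor at most $4^\nu$, and a free measure is dominated by $\phi$. Hence, for any $a>0$,
\[
\phi_{\Lambda_{4m}}(\Lambda_m\leftrightarrow\partial\Lambda_{2m})\le C\theta_m/a+C4^{am}e^{-cm}.
\]
For small $a$ this tends to zero. Fix $m$ for which it is below a small constant $p$. A connection as in the lemma follows a self-avoiding path of $k\ge c\ell/m$ translates of $\Lambda_m$. There are at most $C\ell^28^k$ such paths. A fixed fraction of the squares on each path have disjoint fourfold enlargements in $N$. By the domain Markov property the probability is at most $C\ell^28^kp^{ck}$.
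\end{proof}

\paragraph{Percolation with columnar defects.}
The diluted system will be compared with the following model. Let $n_z\ge0$, $z\in\Z^2$, be independent integers with $\Prob(n_z\ge k)\le\rho^k$. We call $z$ a \emph{cell}, and a \emph{defect} if $n_z>0$. Distances are in the maximum norm, and $B_r(z)$ is the ball of radius $r$.

Link two defects if their distance is at most $8$. Each linked class has a \emph{weight} $n=\sum n_z$ and an \emph{island}, consisting of the cells within distance $2$ of it. An island has at most $25n$ cells, and different islands are at distance at least $5$. Cells outside all islands are \emph{regular}.

The \emph{blocks} $(z,t)\in\Z^2\times\Z$ are independently open or closed. A block over a regular cell is open with probability $\eps$. A block over an island of weight $n$ is closed with probability $\eps^{Kn^3}$. Paths may step to any of the $26$ neighbors. Put
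\[
T_r=\lceil\eps^{-\sqrt r}\rceil,\qquad Q_r(z)=B_r(z)\times[-T_r,T_r],
\]
and let $p_r(z)$ be the probability that an open path joins $(z,0)$ to the boundary of $Q_r(z)$.

The next lemma adapts the multiscale method of refs.~\cite{CK,klein}. What we need is that $\rho_0$ does not depend on $\eps$.

\begin{lemma}\label{msa}
Given $K\ge1$, there are $r_1$ and $\rho_0>0$ such that the following holds for $\rho\le\rho_0$, $\eps\le26^{-2}$ and integers $r\ge r_1$. There is an event ``$z$ is $r$-good'', decreasing in $(n_y)$ and determined in $B_{2r}(z)$, with
\begin{equation}\label{bad}
\Prob(z\text{ is $r$-bad})\le\exp(-r^{1/14}).
\end{equation}
If $z$ is $r$-good, the islands meeting $B_r(z)$ have diameter less than $r/2$, and $p_r(z)\le\eps^{r/4}$.
\end{lemma}

\begin{proof}
We take $r_1$ large and then $\rho_0$ small. For $r\le r_1^{14}$, call $z$ good if $B_{r+2}(z)$ has no defect. For larger $r$ put $s=\lceil r^{1/14}\rceil$, and call $z$ good if both of the following hold:
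\begin{itemize}
\item every island meeting $B_r(z)$ has weight at most $s$;
\item $B_r(z)$ does not contain $s$ cells that are $s$-bad and mutually more than $4s$ apart.
\end{itemize}
Locality, monotonicity and the diameter bound follow from this definition.

For $r\le r_1^{14}$, eq.~(\ref{bad}) holds by the choice of $\rho_0$. Counting linked sets and compositions of $s$ shows that a given cell belongs to a class of weight at least $s$ with probability at most $(C\rho)^s$. By induction and independence, for larger $r$,
\[
\Prob(z\text{ is $r$-bad})\le|B_{r+2}|(C\rho)^s+\bigl(|B_r|e^{-s^{1/14}}\bigr)^s\le e^{-s}.
\]
This proves eq.~(\ref{bad}).

We next show by induction that $p_r(z)\le\eps^{\kappa_rr}$ for good $z$, where $\kappa_r=\frac14+r^{-1/4}$. For $r\le r_1^{14}$, counting paths gives $p_r\le(26\eps)^r\le\eps^{r/2}$. For larger $r$, the set $Z$ of $s$-bad cells in $B_r(z)$ is covered by fewer than $s$ balls of radius $4s$. In particular $|Z|\le81s^3$.

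Consider first a path in $Q_r(z)$ that reaches its side. It crosses at most $s$ disjoint annuli around $z$ that avoid $Z$ and have total width at least $r-9s^2$. Take a self-avoiding crossing of an annulus of width $b$. Cut it each time it reaches the boundary of the translate of $Q_s$ centered at the start of the current piece. This gives at least $\lfloor b/(s+1)\rfloor$ disjoint pieces, each starting over an $s$-good cell. The first starting point has at most $|Q_r|\le\eps^{-2\sqrt r}$ choices. Each later one has at most $26|Q_s|\le\eps^{-2\sqrt s}$. By the BK inequality~\cite{grimmett}, the probability is at most $\eps$ to the power
\[
(\kappa_ss-2\sqrt s)\Bigl(\frac{r-9s^2}{s+1}-s\Bigr)-2s\sqrt r
\ \ge\ r(\kappa_s-Cs^{-1/2})\ \ge\ \kappa_rr+1 .
\]

Now consider a path that reaches the top or bottom. No open path crosses $B_r(z)\times[0,T_s]$ in the time direction if two conditions hold. First, $(y,0)$ is closed for all $y\in Z$. Second, for all other $y\in B_r(z)$, it is not joined to the boundary of $Q_s(y)$. By the Harris inequality~\cite{grimmett}, this has probability at least
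\[
\eps^{81Ks^6}(1-\eps^{s/4})^{|B_r|}\ge\eps^{82Ks^6}.
\]
The path must cross $\lfloor T_r/(T_s+1)\rfloor\ge\eps^{-\sqrt r+2\sqrt s}$ independent slabs of this kind. Since $\sqrt r\ge(s-1)^7$, its probability is at most $2\exp(-\eps^{-\sqrt r/2})\le\eps^r$. Adding the two bounds completes the induction.
\end{proof}

\section{Recombination of Effective Spins at Weak Dilution}

We now relate the spin model to Lemma~\ref{msa}, working in planar windows of the torus. Divide the chains into aligned cells of $w$ consecutive strong bonds, that is, $2w$ sites. Divide time into \emph{layers} $[th,(t+1)h]$. A block is a cell times a layer. We let $\beta\to\infty$ through multiples of $h$.

In this section $w=h=\ell$. Assign each bond to the cell of its left or lower end, and let $n_z$ count the removed bonds of $z$. A cell has $4\ell$ bonds, so we may take $\rho=4\ell x$.

Let $N(z,t)$ consist of the bonds touching $z$ or its two neighbors in the chain, during the layers $t-1,t,t+1$. We shall construct events $O_{z,t}$ for regular cells $z$, and $Y_{R,t}$ for islands $R$, with two properties.
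\begin{itemize}
\item[(i)] $O_{z,t}$ is determined in $N(z,t)$. Its probability is at most $e^{-c\ell}$, conditionally on the bars outside $N(z,t)$ and on any decreasing event.
\item[(ii)] The events $Y_{R,t}$ are determined in disjoint regions, each in layer $t$ and within distance $2$ of $R$. Given the bars outside its region, $Y_{R,t}$ has probability at least $e^{-C\ell n^3}$, where $n$ is the weight of $R$. It is decreasing in the bars of every $N(z,t')$ with $z$ regular.
\end{itemize}

Let $O_{z,t}$ be the event that $N(z,t)$ contains an inter-chain bar, or that a cluster joins the block to the boundary of the surrounding $3\ell\times3\ell$ rectangle in its chain. By Lemma~\ref{dom}, the first alternative has conditional probability at most $36\ell^2J'$. Given that it fails, Lemmas~\ref{dom} and~\ref{chain} bound the second by $Ce^{-c\ell}$. This proves (i). If $O_{z,t}$ fails, a loop visiting the block stays in that rectangle.

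A removed strong bond carries no cuts, so $Y_{R,t}$ has to stop the loops by other means. A \emph{circuit} is the set of bonds crossed by a simple closed path of the dual lattice. It is \emph{charged} if it encloses different numbers of even and odd sites. The role of such imbalance in diluted magnets was stressed in ref.~\cite{WS}.

\begin{lemma}\label{seal}
Suppose that the removed bonds of $R$ contain no charged circuit. There is an event $Y_{R,t}$ satisfying (ii) on which no loop leaves $R$ during layer $t$, or crosses that layer from bottom to top inside $R$.
\end{lemma}

\begin{proof}
Call the ends of removed strong bonds \emph{monomers}. They are the effective spins. Split the $n$ removed bonds into components $D$, two bonds being adjacent if they share a plaquette. Let $U_D$ be the union of the plaquettes containing a bond of $D$. This graph is connected, and all bonds of $U_D\setminus D$ are present.

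Every component of $\Z^2\setminus D$ contains equally many even and odd monomers of $D$. Indeed, a finite component is the interior of a circuit in $D$ minus the interiors of other such circuits. It therefore has equally many even and odd sites, and its sites other than monomers of $D$ are paired by strong bonds. The claim for the infinite component follows by subtraction.

Next, two sites $u,v$ of $U_D$ that are joined in $\Z^2\setminus D$ are joined in $U_D\setminus D$. We use a parity argument as in ref.~\cite{timar}. Suppose not, and let $\Pi\subset D$ be the set of bonds of $U_D$ leaving the component of $u$ in $U_D\setminus D$. Go from $u$ to $v$ in $U_D$ and return avoiding $D$. This closed walk uses $\Pi$ an odd number of times. It is a sum of plaquettes modulo $2$, so some plaquette has an odd number of bonds in $\Pi$. That plaquette lies in $U_D$, where every closed walk uses $\Pi$ an even number of times. This is a contradiction.

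Consequently each component of $U=\bigcup_D(U_D\setminus D)$ contains equally many even and odd monomers. The graph $U$ has at most $6n$ bonds. Pair the monomers one pair at a time. At each stage choose a remaining even--odd pair at least distance in $U$, and a shortest path $v_0v_1\cdots v_{2k+1}$ between them. By minimality, no remaining monomer lies in the interior of this path.

Take the unit time interval $I=[th+1,th+2]$ and divide its second half into $2n$ equal steps. Define $Y_{R,t}$ by the following conditions.
\begin{enumerate}
\item Bonds with exactly one end in $R$ have no bar in layer $t$.
\item Each present strong bond of $R$ has at least one bar in the first half of $I$.
\item For the $m$th path, each of $v_1v_2,\dots,v_{2k-1}v_{2k}$ has at least one bar in step $2m-1$. Each of $v_0v_1,\dots,v_{2k}v_{2k+1}$ has at least one bar in step $2m$.
\item Apart from the bonds and steps in condition 3, there is no bridge in $R$ during $I$, and no cut in the second half of $I$ on a dimer meeting $U$.
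\end{enumerate}
By condition 2, every strand entering $I$ from below is turned back, except at monomers. A monomer meets no bar before its own pair is treated. Condition 3 then leads the strand at $v_0$ along the path and down at $v_{2k+1}$. Hence no strand crosses $I$.

We estimate the probability by eq.~(\ref{fe}). Condition 1 concerns at most $50n$ weak and $100n\ell$ inter-chain bonds for a time $\ell$. Conditions 2 and 4 concern $Cn\ell$ bonds for a unit time. Together they cost a factor at least $e^{-Cn\ell}$. Condition 3 makes at most $6n^2$ demands, each of probability at least $J'/(32n)$. The product is at least $e^{-C\ell n^3}$.

Finally, $U$ lies in cells within distance $1$ of a defect. Away from these cells, the conditions only require cuts or forbid bridges. Regular cells are at distance at least $3$ from all defects, which gives the monotonicity in (ii).
\end{proof}

Toss an independent fair coin for each $(R,t)$. Call this layer of $R$ \emph{sealed} if $Y_{R,t}$ occurs and the coin shows heads. Declare a block over an island open unless its layer is sealed. Declare a block over a regular cell open if $O_{z,t}$ occurs.

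\begin{lemma}\label{red}
Let $z$ be $r$-good and $B\subset B_r(z)$. Assume (i) and (ii) for the regular cells of $B$ and the islands meeting $B$. Conditionally on the bars outside $B_{2r}(z)$, the open blocks over $B$ are dominated by those of Lemma~\ref{msa}, with $\eps=e^{-c\ell}$ and $K=K(\alpha)$.
\end{lemma}

\begin{proof}
Condition on which layers are sealed, and on the bars outside some $N(y,t)$ with $y$ regular. By (ii), the sealed layers impose a decreasing event in $N(y,t)$. Each unsealed layer contributes a weight $1-\frac12{\bf 1}_Y\ge\frac12$, and only boundedly many of these weights involve $N(y,t)$. So $O_{y,t}$ has conditional probability at most $p=Ce^{-c\ell}$.

In particular, this bound holds given the events $O$ at all blocks farther than $3$ from $(y,t)$. The theorem of Liggett, Schonmann and Stacey~\cite[Thm.~1.3]{LSS} says that such a field on $\Z^3$ is dominated by independent variables of density $Cp^{1/343}$. This is at most $\eps=e^{-c\ell}$, with a smaller $c$, whichever layers are sealed.

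By (ii), the sealed layers dominate independent variables with success probabilities $q_n=\frac12e^{-C\ell n^3}$. Choose $K$ so that $25n\eps^{Kn^3}\le q_n$ for all $n$. We can then couple so that $(R,t)$ is sealed whenever one of its blocks is closed in the independent model.
\end{proof}

For a site $u$ in the cell $z$, let $E_r(u)$ be the event that the loop through $(u,0)$ leaves $B_r(z)$ or reaches one of the times $\pm(T_r+3)h$. Suppose that $z$ is $r$-good and that $B_{2r}(z)$ contains no charged circuit of removed bonds. On $E_r(u)$, follow the loop until it escapes. It is too long to visit a closed regular block.

Each piece of this curve in a sealed layer of an island is attached to the rest through only one of the two horizontal faces. The layer beyond that face is not sealed, since otherwise the whole curve would be trapped in two layers of the island. Move the piece to that open layer. After this \emph{rerouting}, the curve gives an open path from some $(z,t)$, $|t|\le1$, to the boundary of the corresponding translate of $Q_r(z)$.

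Fix $c_1\le\min(\rho_0/4,1/6)$. If $x\le c_1/\ell$ and $B_{2r}(z)$ contains no charged circuit of removed bonds, Lemmas~\ref{msa} and~\ref{red} now give
\begin{equation}\label{esc}
\mu\bigl(E_r(u)\mid\text{bars outside }B_{2r}(z)\bigr)\le f_r(u):=3\eps^{r/4}+{\bf 1}\{z\text{ is $r$-bad}\}.
\end{equation}
We set $f_r=1$ for $r<r_1$. Then $f_r(u)$ depends only on the dilution in $B_{2r}(z)$, and for all $r\ge0$
\begin{equation}\label{mean}
\E f_r\le C\exp(-r^{1/14}).
\end{equation}

\section{Critical Concentration and Bond-Dilution-Induced Order}

We first combine eq.~(\ref{esc}) with a count of the charged circuits.

\begin{theorem}\label{main}
Let $x\le c_1/\ell$, and let $u,v$ be sites at distance $d$. Uniformly in $L$,
\begin{equation}\label{plateau}
0\le\E\,G(u,v)\le C\Bigl[\ell X+e^{-c(d/\ell)^{1/14}}\Bigr]^2 .
\end{equation}
Hence $M_{\rm s}\le C\ell\,x_1x_2x_3^2$. If one of $x_1,x_2,x_3$ vanishes, then $M_{\rm s}=0$, and for $d\ge C\ell$
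\begin{equation}\label{quench}
\Prob\bigl(G(u,v)>e^{-cd}\bigr)\le e^{-c(d/\ell)^{1/14}} .
\end{equation}
\end{theorem}

\begin{proof}
A circuit without a strong bond encloses a union of strong bonds, so it is not charged. The same is true for weak bonds. Every circuit also contains at least two inter-chain bonds. A charged circuit $\gamma$ of length $m$ therefore satisfies
\begin{equation}\label{circ}
\Prob(\gamma\text{ is removed})\le Xx^{m-4}.
\end{equation}

We may assume that $r=\lfloor d/(20\ell)\rfloor\ge r_1$. The windows $B_{2r}$ around $u$ and $v$ are then planar and separated. If $X=0$, no charged circuit is removed, and eqs.~(\ref{rep}), (\ref{esc}) and (\ref{bad}) give eq.~(\ref{quench}).

In general, let $g(u)$ be the minimum of $1$ and of those $f_s(u)$, $s\le r$, for which $B_{2s}$ contains no removed charged circuit. A loop joining $u$ and $v$ causes $E_s(u)$ and $E_{s'}(v)$ for all $s,s'\le r$. Using eq.~(\ref{esc}) twice, we obtain $G(u,v)\le\frac14g(u)g(v)$. The two factors are independent.

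For a circuit $\gamma$ in $B_{2r}$, let $s(\gamma)$ be the largest $s$ such that $B_{2s}$ contains no bond of $\gamma$, or $0$ if there is no such $s$. Considering the removed charged circuit nearest to $u$ gives
\[
g(u)\le f_r(u)+\sum_{\gamma\text{ charged}}{\bf 1}\{\gamma\text{ is removed}\}\,f_{s(\gamma)}(u).
\]
The two factors in each summand are independent. Classify $\gamma$ by its length and by its nearest bond. At most $C\ell(s+1)$ bonds correspond to a given $s(\gamma)=s$. At most $3^m$ circuits of length $m$ contain a given bond. By eqs.~(\ref{mean}) and (\ref{circ}),
\[
\E\,g(u)\le Ce^{-r^{1/14}}+C\ell\sum_{s\ge0}(s+1)e^{-s^{1/14}}\sum_{m\ge4}3^mXx^{m-4}
\le Ce^{-r^{1/14}}+C\ell X .
\]
This proves eq.~(\ref{plateau}). Summing over $u,v$ gives the bound on $M_{\rm s}$.
\end{proof}

The power $x^4$ in Theorem~\ref{main} cannot be improved. Each bond has exactly one even end $(i,j)$. Remove it with probability $x$ if $i$ and $j$ are both even, and with probability $\lambda x$ if both are odd. Uniform dilution is the case $\lambda=1$.

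\begin{theorem}\label{lower}
For this dilution, with any $\alpha,J'>0$, $0\le\lambda<1$ and $x\le1/6$,
\[
M_{\rm s}\ge\tfrac18(1-\lambda^2)^2x^4-Cx^6,
\]
where $C$ is an absolute constant. Thus $x_{\rm c}=0$. If $\alpha<1$ and $J'\le J_0$, then $M_{\rm s}\asymp x^4$ as $x\to0$.
\end{theorem}

\begin{proof}
With probability $1-o(1)$ as $L\to\infty$, no self-avoiding dual path of removed bonds has length $\sqrt L$ or more. The sites enclosed by no removed circuit then form one connected component $\Omega$. Any other site is isolated, or is enclosed by a removed circuit of length at least $6$. The latter has probability at most $\sum_{m\ge6}m(3x)^m\le Cx^6$.

The mean density of isolated even sites is $\frac14(1+\lambda^4)x^4$, and that of isolated odd sites is $\frac12\lambda^2x^4$. Therefore
\[
L^{-2}\,\E\Bigl|\sum_{u\in\Omega}\sigma_u\Bigr|\ge\tfrac14(1-\lambda^2)^2x^4-Cx^6-o(1).
\]
By the Lieb--Mattis theorem~\cite{LM}, the ground states on $\Omega$ have total spin $S_\Omega=\frac12|\sum_{u\in\Omega}\sigma_u|$. Since $G\ge0$, the argument of Shen, Qiu and Tian~\cite{SQT} gives
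\[
3\sum_{u,v}G(u,v)\ge\sum_{u,v\in\Omega}\langle{\bf S}_u\cdot{\bf S}_v\rangle\ge S_\Omega^2 .
\]
Now use $\E S_\Omega^2\ge(\E S_\Omega)^2$. The matching upper bound is Theorem~\ref{main}.
\end{proof}

We turn to the limit $J'\to0$ at fixed concentration, which Theorem~\ref{main} does not cover.

\begin{theorem}\label{window}
There is $C_1=C_1(\alpha)$ with the following property. For homogeneous dilution with $x_2=0$, $x_1\ge C_1/\ell$ and any $x_3$, eq.~(\ref{quench}) holds for $d\ge C\ell$, and $M_{\rm s}=0$.
\end{theorem}

\begin{proof}
The removed strong bonds break the chains into \emph{segments}, each of which is covered by its weak bonds. Take the weak bonds as dimers. Choose $w=\lfloor\delta\ell\rfloor$ and $h=\lceil e^{\ell/2}\rceil$, with $\delta<1$ fixed below. Let $n_z=1$ if no strong bond of $z$ is removed, and $n_z=0$ otherwise. A segment meeting three or more cells has only defects as inner cells, so it lies in one island. Every other segment lies in at most two adjacent cells.

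Call a segment \emph{capped} in layer $t$ if two conditions hold. First, no inter-chain bar touches it in that layer. Second, in one of the $h$ unit intervals of the layer, all its weak bonds and none of its strong bonds carry bars. This event is decreasing. On it, no loop leaves the segment in that layer or crosses the layer.

Let $O_{z,t}$ be the event that some segment meeting $z$ is not capped. Let $Y_{R,t}$ be the event that all segments meeting $R$ are capped. For regular $z$, one unit interval serves all segments meeting $z$ with $\pi$-probability at least
\[
\bigl[e^{-1}(1-e^{-\alpha/4})\bigr]^{3w}=:e^{-C_2w}.
\]
Take $\delta=1/(4C_2)$. By Lemma~\ref{dom}, the conditional probability in (i) is at most
\[
12whJ'+(1-e^{-C_2w})^h\le e^{-\ell/3}.
\]
The segments meeting $R$ lie within distance $1$ of it. By eq.~(\ref{fe}), $Y_{R,t}$ has conditional probability at least $e^{-Cnw(1+hJ')}\ge e^{-Cn\ell}$. So (ii) holds, and Lemma~\ref{red} applies.

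Reroute an escaping loop as in \S3, with capped segments in place of sealed islands. The result visits only uncapped layers of segments, and hence only open blocks. Finally, $\rho=(1-x_1)^w\le\rho_0$ if $C_1$ is large. Thus eq.~(\ref{esc}) holds, and eq.~(\ref{quench}) follows as before. It implies $M_{\rm s}=0$.
\end{proof}

When only strong bonds are diluted, Theorems~\ref{main} and~\ref{window} confine any LRO to
\begin{equation}\label{win}
c_1<x_1\lceil\ln(1/J')\rceil<C_1 .
\end{equation}
Both ends of this window have the scale suggested by eq.~(\ref{crit}).

\section{Quantum Griffiths Phase}

It remains to examine the excitations in the disordered phase of Theorem~\ref{main}.

\begin{theorem}\label{QG}
Let the dilution be homogeneous, with $x_1>0$, $x_2x_3=0$ and $x\le c_1/\ell$. For every $\tau\ge\tau_0(\alpha,J')$ and all sufficiently large $L$,
\[
\tau^{-C\ln(1/x_1)}\le A(\tau)\le C\exp\bigl[-c(\ell^{-1}\ln\tau)^{1/7}\bigr].
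\]
\end{theorem}

\begin{proof}
For the upper bound, take the largest $r$ with $(T_r+3)\ell<\tau$. Then $\sqrt r\ge c\ell^{-1}\ln\tau$. A loop joining $(u,0)$ to $(u,\tau)$ causes $E_r(u)$, so eqs.~(\ref{rep}), (\ref{esc}) and (\ref{mean}) apply.

For the lower bound we create one unpaired spin. Take $r=\lceil C\ell^{-1}\ln\tau\rceil$, with $C$ so large that $16(\tau+3)\eps^{r/4}\le\frac12$. Call the cells $(1,0),\dots,(3r,0)$ the \emph{string}. Let $\cal S$ be the event that all its strong bonds are removed, and that no other bond is removed in the cells within distance $5$ of it. Then
\[
\Prob({\cal S})\ge x_1^{3r\ell}e^{-Cr}\ge\tau^{-C\ln(1/x_1)} .
\]
On $\cal S$, redefine $n_z=0$ on the string. Goodness is a decreasing event, so eq.~(\ref{bad}) remains valid given $\cal S$. With conditional probability at least $\frac12$, the $16$ cells $y$ at distance $2$ from the cell $0$ are all $r$-good. Fix such a dilution.

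Along the string, take the weak bonds as dimers and shift the cells by one site to the right. The first site $o$ of the string is left unpaired, and we add it to the cell $0$. Inter-chain bonds may now join diagonally adjacent cells, which our paths allow.

For a string cell in $B_{r+2}(0)\setminus B_1(0)$, the surrounding rectangle has no intra-chain bridges. So $O_{z,t}$ requires an inter-chain bar, or a dimer without a cut for a time $\ell$. Its conditional probability is at most $36\ell^2J'+2\ell e^{-\alpha\ell/4}$. We may suppose that the constant in (i) was chosen to cover this case. The estimates for the other cells outside $B_1(0)$ and for the islands are unchanged. Thus Lemma~\ref{red} applies to each $B_r(y)\setminus B_1(0)$.

Start at $(o,0)$ and follow the loop upward. Whenever it returns to time $0$, jump to the other site of the dimer and start upward again. Stop on reaching time $\tau$ or on leaving $B_{r+2}(0)$. Both the returning arcs and the dimers are matchings of sites, and $o$ belongs to no dimer. Hence no site is visited twice at time $0$, and the procedure stops.

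The jumps neither leave a cluster nor cross a sealed layer, so this curve can be rerouted as in \S3. Suppose it leaves $B_{r+2}(0)$. Its part after the last visit to $B_1(0)$ then gives an open path from some $(y,t)$, $-1\le t\le\tau/\ell+1$, to distance $r$. This has probability at most $16(\tau+3)\eps^{r/4}\le\frac12$.

So, with $\mu$-probability at least $\frac12$, a loop joins times $0$ and $\tau$ within the set $V$ of sites of $B_{r+2}(0)$. By eq.~(\ref{rep}) and the Schwarz inequality,
\[
\frac18\le\sum_{u,v\in V}\bigl|\langle S^z_v(\tau)S^z_u(0)\rangle\bigr|\le|V|\sum_{u\in V}\langle S^z_u(\tau)S^z_u(0)\rangle .
\]
All sites are equivalent under the symmetries of the averaged model. Therefore $A(\tau)\ge\Prob({\cal S})/(16|V|^2)$. Since $|V|\le C(\ln\tau)^2$, the lower bound follows.
\end{proof}

The function $A(\tau)$ is the Laplace transform of the averaged local spectral measure. By the upper bound, no thermodynamic limit of this measure has an atom at zero energy. By the lower bound, every limit gives positive weight to every interval $(0,\omega)$. Together with eq.~(\ref{quench}), this is a QG phase. For $x_3=0$ the infinite diluted lattice is almost surely connected, so the low-energy states do not come from detached clusters.

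\section{Conclusion and Discussion}

We have proved that, for any $\alpha<1$ and small $J'$, the effective spins released by bond dilution recombine at concentrations up to order $1/\ln(1/J')$. This supports the mechanism proposed in ref.~\cite{YTT} and shows its limit. Recombination is obstructed only by charged circuits, and these need removed bonds of all three classes. Without them the critical concentration is positive, and any weak dilution of strong bonds produces a QG phase. With them the order parameter is at most of order $x^4$, and it can be of exactly that order.

An effect of this size is hard to detect. At $x=0.05$, an $80\times80$ lattice contains on average $0.04$ isolated sites. By eq.~(\ref{plateau}), in our regime the averaged correlation decays rapidly until it is $O(\ell^2x^8)$. A system with $x_{\rm c}=0$, such as that of Theorem~\ref{lower}, can therefore look disordered on lattices of moderate size.

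For strong-bond dilution, Theorem~\ref{window} settles the question of an infinitesimal inter-chain coupling. At fixed $x_1>0$ there is no LRO once $J'\le\min(J_0,e^{-C_1/x_1})$, however singular the susceptibility of a single chain may be.

Several problems remain. The constant $J_0$ is not explicit, and we make no claim at the couplings $J'\ge0.2$ at which $x_{\rm c}$ was measured in ref.~\cite{YTT}. For exactly uniform dilution we have shown $M_{\rm s}=O(x^4)$, but not whether $M_{\rm s}$ vanishes. The limit $J'\to0$ at fixed $x_1,x_2>0$ is also open, since segments of odd length then occur. Finally, we do not know whether LRO actually appears in the window~(\ref{win}). If it does at small $x_1$, our theorems force the transition to be reentrant as $J'$ decreases.

\end{document}
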